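\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\PH}{\widehat{\mathbf{H}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bund}{\mathrm{Bund}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spc}{\mathrm{Grpd}_\infty}
\newcommand{\Cech}{\check{C}}
\newcommand{\pt}{\mathrm{pt}}

\title{Principal $\infty$-bundles -- Elementary theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
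\maketitle

\begin{abstract}
Nikolaus, Schreiber and Stevenson classify principal $\infty$-bundles in a
Grothendieck $\infty$-topos by maps into a delooping, which is an infinite
colimit. We extend their theorem to \emph{elementary} $\infty$-toposes with
images, where such colimits need not exist, and from groups to groupoids.
Principal bundles are always classified by a canonical tower of objects. The
tower has a limit for every truncated structure group, and for every structure
group if the natural numbers object is standard. We then prove a converse: under
Shulman's axioms, the classification theorem forces the natural numbers of the
underlying 1-topos to be standard. This gives a necessary and sufficient
condition in all filter quotients of Grothendieck $\infty$-toposes and in the
presence of countable choice. Finally we exhibit an $E_\infty$-group in an
ultrapower of spaces which is not a loop object. In particular, groupoid objects
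in an elementary $\infty$-topos need not be effective.
\end{abstract}

\tableofcontents

\section{Overview}

The basic theorem on principal bundles identifies them with cocycles. For a
group object $G$ in a Grothendieck $\infty$-topos $\bH$, Nikolaus, Schreiber and
Stevenson \cite[Theorem 3.17]{NSS} prove it in the form
\[
  G\Bund(X) \simeq \bH(X,\bB G)\,.
\]
Their proof rests on the $\infty$-Giraud axioms. Both $\bB G$ and the base of a
bundle are colimits of simplicial diagrams, and these colimits are effective and
universal. Later accounts \cite{SS,Bunk} keep this setting. The argument also
applies in the \emph{exact} $\infty$-categories of \cite{Stefanich}, where
effectivity is again an axiom.

The case of \emph{elementary} $\infty$-toposes is explicitly set aside in
\cite{NSS}. These have since been defined \cite{Shulman,Rasekh1,AP} and
identified with the models of homotopy type theory \cite{Maruyama1,Petrowitsch}.
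Their axioms are finitary: they provide universes, and no infinite colimits. A
group object, on the other hand, carries infinitely many coherences. These are
indexed by the ordinary natural numbers $\omega$, which may differ from the
natural numbers object $\bN$ of the topos. This tension has been pointed out
before \cite{Anel,Rasekh1}. We show that it is what governs the classification
of principal bundles.

Our first result (Theorem \ref{Classification}) holds for every groupoid object
$\cG$ in every elementary $\infty$-topos with images. There is a canonical tower
$\cdots\to\bB_2\cG\to\bB_1\cG$ in $\bH$ such that
\[
  \cG\Bund(X) \simeq \varprojlim_k \bH(X,\bB_k\cG)\,.
\]
If $\cG$ is $n$-truncated, then the single object $\bB_{n+2}\cG$ classifies
bundles. A classifying object also exists if $\cG$ has a colimit, which recovers
the theorem of \cite{NSS}. It exists for all $\cG$ if $\bN$ is \emph{standard},
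that is, the coproduct of $\omega$ copies of the point. In each case
the $\infty$-Giraud axiom on quotients is absent from the hypotheses.

Our second result (Theorem \ref{Converse}) shows that a hypothesis of this kind
is needed. Under Shulman's axioms there are implications
\[
\begin{array}{cl}
 & \text{$\bN$ is standard in $\bH$}\\
 \Rightarrow & \text{all groupoid objects are effective}\\
 \Rightarrow & \text{principal bundles have a classifying object for every group}\\
 \Rightarrow & \text{$\bN$ is standard in the 1-topos $\tau_{\leq 0}\bH$.}
\end{array}
\]
All four conditions are equivalent if $\bN$ is projective, or if $\bH$ is a
filter quotient of a Grothendieck $\infty$-topos. In the second case they say
that the filter is closed under countable meets. The last implication is the
main point. Its proof stores the $m$th term of an arbitrary sequence in the $m$th
coherence of a cocycle on an infinite torus, and reads the whole sequence back
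from the classifying map.

The failure can be drastic. In a non-principal ultrapower of $\Spc$ over a
countable set, the $p$-local $5$-spheres assemble to an $E_\infty$-group whose
underlying object is not a loop object (Theorem \ref{NoDelooping}).

Two further examples show that in general the first implication and the last
cannot be reversed (Section \ref{Separation}). The first of them satisfies the
classification theorem for all groupoids although it lacks countable coproducts.
We do not know whether the middle implication can always be reversed.

\section{Preliminaries}

This section fixes the axioms and collects the standard facts that we use. All
limits and colimits are $\infty$-categorical. We regard $\bH$ as small in a
larger set-theoretic universe, and as a full subcategory of its presheaf
$\infty$-topos $\PH$. This inclusion preserves limits and dependent products,
but not colimits.

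For $\bH$ finitely complete, let $\cO\in\PH$ be the presheaf
$X\mapsto\mathrm{Core}(\bH_{/X})$. A map $F\to\cO$ is the same as a
\emph{representable} map $T\to F$, one whose pullbacks to objects of $\bH$ lie
in $\bH$.

\subsection{Universes and images}

\begin{definition}
A \emph{universe} is an object $U\in\bH$ with a monomorphism
$U\hookrightarrow\cO$. The morphisms that it classifies are called
\emph{small}, and so is an object $X$ for which $X\to *$ is small. A universe is
\emph{closed} if the small morphisms contain the equivalences and are closed
under composition, diagonals and dependent products.

An \emph{elementary $\infty$-topos} is a finitely complete, locally cartesian
closed $\infty$-category in which any finite set of morphisms is small for some
closed universe.

A morphism is a \emph{surjection} if it factors through no proper subobject of
its codomain. We say that $\bH$ \emph{has images} if every morphism is a
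surjection followed by a monomorphism.

We call $\bH$ \emph{full} if it also has finite colimits and a subobject
classifier, and its universes can be chosen closed under fiberwise finite
colimits.
\end{definition}

This notion of elementary $\infty$-topos is that of \cite{AP}, in the form of
\cite[Proposition 2.2]{Maruyama1}. The full ones are those satisfying Shulman's
axioms \cite{Shulman}. They have images, obtained by intersecting subobjects
internally. Grothendieck $\infty$-toposes are full if there are arbitrarily large
inaccessible cardinals, which we assume in the examples.

\emph{From now on $\bH$ is an elementary $\infty$-topos with images.}

\begin{lemma}\label{Surjections}
\begin{enumerate}
\item Surjections are stable under composition and pullback.
\item Given $Z\to X$, there is a subobject of $X$ through which $X'\to X$ factors
precisely if $X'\times_XZ\to X'$ is a surjection. Given a morphism $g$ over $X$,
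there is a subobject through which $X'\to X$ factors precisely if $g$ pulls back
to an equivalence.
\item A morphism over $X$ is an equivalence, or is $n$-truncated, if it becomes
so after pullback along a surjection $X'\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability under composition is immediate. Let $f:Z\to X$ be a surjection and
$h:X'\to X$ any map. If $h^*f$ factors through a subobject $W\subset X'$, then
$f$ factors through $\prod_hW\subset X$. Hence $\prod_hW=X$ and $W=X'$.

The first subobject in 2 is the image. The second is the usual object
$\mathrm{isEquiv}(g)$, which exists by local cartesian closure \cite{GK,AP}.
Item 3 follows by applying 2 to the morphism and to its iterated diagonals.
\end{proof}

\subsection{Groupoids and sieves}

Groupoid objects are as in \cite[Definition 6.1.2.7]{Lurie}. A group $G$ is a
groupoid object with $\cG_0=*$ and $\cG_1=G$. We call $\cG$
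\emph{$n$-truncated} if
\[
  \delta:\cG_1\to\cG_0\times\cG_0
\]
is $n$-truncated, where $-1\leq n<\infty$ is an ordinary integer. We call $\cG$
\emph{effective} if it has a colimit in $\bH$ and is the \v{C}ech nerve of the
map from $\cG_0$ to that colimit.

The symbol $|\cG|$ always denotes the colimit in $\PH$. We use three facts about
it, see \cite[Theorems 6.1.0.6, 6.1.3.9, Lemma 6.5.3.7]{Lurie}.
\begin{itemize}
\item[(P1)] The map $\cG_0\to|\cG|$ is objectwise surjective on components and
has \v{C}ech nerve $\cG$. Pullback identifies presheaves over $|\cG|$ with
cartesian morphisms of simplicial presheaves $T_\bullet\to\cG$.
\item[(P2)] For $u:P\to X$ in $\bH$, the presheaf $S_u:=|\Cech(u)|$ is the sieve
on $X$ generated by $u$. Thus $u$ is an \emph{effective epimorphism}, meaning
that $X$ is the colimit of $\Cech(u)$ in $\bH$, precisely if
$\bH(X,Y)\to\PH(S_u,Y)$ is an equivalence for all $Y\in\bH$.
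\item[(P3)] Let $F_k$ be the colimit in $\PH$ of the face maps of $\cG$ in degrees
at most $k$. This is a finite colimit of representables, and
$|\cG|\simeq\varinjlim_kF_k$. Moreover $F_{k+1}$ is the pushout of
$F_k\leftarrow S^k\times\cG_{k+1}\to\cG_{k+1}$.
\end{itemize}

\subsection{Natural numbers}\label{Numbers}

A full elementary $\infty$-topos has a natural numbers object $\bN$
\cite{Rasekh3}. Each $m\in\omega$ defines a \emph{numeral} $m:*\to\bN$.

\begin{definition}
A natural numbers object is \emph{standard} if the numerals exhibit it as the
coproduct $\coprod_\omega *$. It is \emph{projective} if every surjection onto it
has a section.
\end{definition}

In Sections \ref{Cup} and \ref{Standard} we use the internal language. Every
elementary $\infty$-topos is presented by a model of dependent type theory with
$\Sigma$-, $\Pi$- and identity types, function extensionality and enough
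univalent universes \cite[Theorem 2.4]{Maruyama1}. For Shulman's axioms see also
\cite{Cherradi}. In the full case $\bN$ and pushouts are available there through
their universal properties.

We need two results of homotopy type theory. Truncations can be constructed from
$\bN$, pushouts and universes \cite{Rijke}. For every $0$-truncated abelian group
$A$ there is a family of pointed types $K(A,n)$, indexed by $n:\bN$, such that
$K(A,n)$ is $(n-1)$-connected and $n$-truncated with $\Omega^nK(A,n)\simeq A$
\cite{LF}. In particular $K(0,n)$ is contractible.

\section{Principal bundles}

Here we define principal bundles without reference to quotients and classify
them. We then compare the result with the theorem of \cite{NSS}.

\subsection{Introduction and survey}

In \cite{NSS} a principal bundle is the quotient map of an action. Local
triviality and the principality condition $P\times G\simeq P\times_XP$ are then
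consequences. When quotients may fail to exist, we have to take these two
consequences as the definition.

Similarly, $\bB G$ cannot be built from below as a colimit. We cut it out from
above instead. An action of $G$ on a small object is a map $|G|\to U$ into a
universe. So actions are parametrized by the presheaf $U^{|G|}$, which is the
limit of the representable presheaves $U^{F_k}$. Being principal is a condition on
the first stage of this tower. It remains to ask when the tower converges.

\begin{center}
\begin{tabular}{c|c}
{\bf hypothesis} & {\bf principal $\infty$-bundle theory}\\
\hline\hline
universes and images & bundles are classified by a tower\\
\hline
$\cG$ is truncated & the tower is eventually constant\\
\hline
$\bN$ is standard & the tower has a limit
\end{tabular}
\end{center}

\subsection{Definition and classification}

\begin{definition}\label{Bundle}
Let $\cG$ be a groupoid object. A \emph{$\cG$-principal $\infty$-bundle} over $X$
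is a surjection $u:P\to X$ together with a cartesian morphism of simplicial
objects $\Cech(u)\to\cG$. These form an $\infty$-groupoid $\cG\Bund(X)$. By
pullback we obtain a presheaf $\cG\Bund$. A \emph{moduli object} $\bB\cG$ is an
object of $\bH$ representing this presheaf.
\end{definition}

\begin{remark}
For a group $G$, a bundle is a $G$-action on $P$ over $X$ such that $P\to X$ is a
surjection and the shear map $P\times G\to P\times_XP$ is an equivalence. We lose
nothing by admitting only equivalences of bundles. Indeed, a morphism $P\to P'$
of bundles over $X$ becomes invertible after pullback along $P\to X$, so it is
invertible by Lemma \ref{Surjections}.
\end{remark}

For a presheaf $T$ over $X\times|\cG|$, write $T_j$ for its pullback to
$X\times\cG_j$. We call $T_1\to T_0\times_XT_0$ its \emph{shear map}.

\begin{lemma}\label{Descriptions}
Naturally in $X$, the $\infty$-groupoid $\cG\Bund(X)$ is equivalent to each of the
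following.
\begin{enumerate}
\item The space of representable maps $T\to X\times|\cG|$ for which $T_0\to X$ is
a surjection and the shear map is an equivalence.
\item The space of pairs $(S,\varphi)$, consisting of a sieve $S\subset X$ and a
map $\varphi:S\to|\cG|$, such that $S\times_{|\cG|}\cG_0$ is representable and
surjects onto $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A bundle is a cartesian morphism $T_\bullet\to X\times\cG$ such that $T_0$ is
representable, $T_0\to X$ is a surjection, and $T_\bullet$ is the \v{C}ech nerve
of that surjection. By (P1), cartesian morphisms correspond to presheaves $T$ over
$X\times|\cG|$. Every map from a representable to $X\times|\cG|$ lifts to
$X\times\cG_0$. Hence $T\to X\times|\cG|$ is representable precisely if $T_0$ is.

Now $T_\bullet$ is the \v{C}ech nerve of $T_0\to T$. So the shear map is the
pullback of the diagonal $T\to T\times_XT$ along the objectwise surjection
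$T_0\times_XT_0\to T\times_XT$. Therefore three conditions are equivalent: the
shear map is an equivalence, $T\to X$ is a monomorphism, and $T_\bullet$ is the
\v{C}ech nerve of $T_0\to X$. This gives 1, and it gives 2 with $S=T$.
\end{proof}

Choose a universe $U$ for which $\delta$ is small. Let $V\subset U$ be the image
of the classifying map $\cG_0\times\cG_0\to U$. For a group $G$, this is the
object $\bB\mathbf{Aut}(G)$ of automorphisms of the underlying object.

\begin{lemma}\label{Locality}
\begin{enumerate}
\item A morphism $Z\to Y$ is classified by $V$ precisely if it becomes a pullback
of $\delta$ over some surjection $Y'\to Y$. In particular $V$ does not depend on
$U$.
\item For every bundle, the map $X\times|\cG|\to\cO$ classifying $T$ factors
through $V$.
\item If $\cG$ is $n$-truncated, then $V$ is $(n+1)$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For necessity, pull back the surjection $\cG_0\times\cG_0\to V$. For
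sufficiency, choose a universe $U'$ classifying both $Z\to Y$ and the family over
$V$. Then $V$ is a subobject of $U'$. The surjection $Y'\to Y$ factors through the
preimage of $V$ in $Y$, so this preimage is $Y$.

2. By (P1) it suffices that $V$ classifies $P=T_0\to X\times\cG_0$. Pulling back
along the surjection $P\times\cG_0\to X\times\cG_0$ gives
\[
  P\times_XP\simeq P\times_{\cG_0}\cG_1\longrightarrow P\times\cG_0\,.
\]
This is a pullback of $\delta$, so 1 applies.

3. By 1 and Lemma \ref{Surjections}, the space $\bH(Y,V)$ is a union of components
of the space of $n$-truncated objects over $Y$. That space is $(n+1)$-truncated.
\end{proof}

For $k\geq1$ put $M_k:=V^{F_k}$. By (P3) this is a finite limit of exponentials
$V^{\cG_j}$, so it lies in $\bH$. A map $X\to M_1$ is a representable map to
$X\times F_1$. It determines $T_0$, $T_1$ and the shear map. By Lemma
\ref{Surjections}, the two conditions of Lemma \ref{Descriptions}.1 define a
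subobject $\bB_1\cG\subset M_1$. We set
\[
  \bB_k\cG:=M_k\times_{M_1}\bB_1\cG\,.
\]

\begin{theorem}\label{Classification}
For every groupoid object $\cG$ in an elementary $\infty$-topos with images there
is an equivalence, natural in $X$,
\[
  \cG\Bund(X)\simeq\varprojlim_k\bH(X,\bB_k\cG)\,.
\]
In each of the following cases the tower has a limit $\bB\cG$ in $\bH$, so that
\[
  \cG\Bund(X)\simeq\bH(X,\bB\cG)\,.
\]
\begin{enumerate}
\item $\cG$ is $n$-truncated. In this case $\bB\cG\simeq\bB_{n+2}\cG$.
\item $\cG$ has a colimit in $\bH$.
\item $\bH$ has a standard natural numbers object.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{Descriptions} and \ref{Locality}, $\cG\Bund$ is the preimage of
$\bB_1\cG$ in the presheaf $V^{|\cG|}\simeq\varprojlim_kM_k$. This proves the
first statement. For the second it suffices to show that $V^{|\cG|}$ is
representable.

1. By (P3), $M_{k+1}\to M_k$ is a pullback of the diagonal $W\to W^{S^k}$, where
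$W=V^{\cG_{k+1}}$. The object $W$ is $(n+1)$-truncated. So this diagonal is an
equivalence for $k\geq n+2$.

2. Let $Q$ be the colimit. Since $X\times(-)$ preserves colimits, we have
$V^{|\cG|}\simeq V^Q$.

3. Choose a closed universe $U'$ for which $V$, $\cG_0$ and $\cG_1$ are small.
Small objects are closed under finite limits and exponentials, so every $M_k$ is
small. Since $\bN$ is standard, their classifying maps assemble to a map
$\bN\to U'$. It classifies a morphism $M\to\bN$ whose fibers over the numerals are
the $M_k$. As $X\times\bN\simeq\coprod_\omega X$, we find
\[
  \bH\big(X,\textstyle\prod_{\bN}M\big)\simeq\bH_{/\bN}(X\times\bN,M)
  \simeq\prod_k\bH(X,M_k)\,.
\]
So the product of the $M_k$ exists. The limit of the tower is the equalizer of
two endomorphisms of this product.
\end{proof}

\begin{remark}
Only case 3 uses that universes are closed. Hence case 2 applies to every
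Grothendieck $\infty$-topos, with its ordinary object classifiers.

For $0$-truncated groups, case 1 is the familiar delooping by torsors, see for
instance \cite{BBGS}. W\"arn \cite{Warn} uses torsors to deloop types in a stable
range. That truncated targets see only finitely many coherences, while general
targets call for limits of towers, is the theme of Kraus's work on constant
functions \cite{Kraus}. An extension of bundle theory in a different direction, to
monoidal higher categories, is given in \cite[Section 4.5]{GH}.
\end{remark}

\subsection{Moduli objects and effective quotients}

A moduli object is defined by the maps into it. We now show that moduli objects
for \emph{products} of groupoids also control the maps out of it.

\begin{proposition}\label{Universal}
Suppose that $\cG$ has a moduli object.
\begin{enumerate}
\item The universal bundle is a surjection $\cG_0\to\bB\cG$ with \v{C}ech nerve
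$\cG$. In particular $\Omega\bB G\simeq G$ for a group $G$.
\item If $\cG$ is the \v{C}ech nerve of a surjection $q:\cG_0\to Q$, then the map
$Q\to\bB\cG$ classifying the bundle $(S_q,\mathrm{id})$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemma \ref{Descriptions}.2. For $X\in\bH$, any $\varphi:X\to|\cG|$ lifts to
$\cG_0$. Hence $X\times_{|\cG|}\cG_0\simeq X\times_{\cG_0}\cG_1$ is representable
and has a section over $X$. So $(X,\varphi)$ is a bundle. This identifies $|\cG|$
with the subpresheaf of $\cG\Bund$ on the bundles whose sieve is maximal.

Consequently, for a bundle $(S,\varphi)$ over $X$ we have
$S\simeq X\times_{\bB\cG}|\cG|$, with $\varphi$ the projection. Its total space is
$X\times_{\bB\cG}\cG_0$. Taking $X=\bB\cG$ proves 1. In 2, the map $Q\to\bB\cG$
pulls back along the surjection $\cG_0\to\bB\cG$ to the identity of $\cG_0$. So it
is an equivalence by Lemma \ref{Surjections}.
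\end{proof}

\begin{lemma}\label{Extension}
Let $u:P\to X$ and $v:Q\to Y$ be surjections, and suppose that
$\cG=\Cech(u)\times\Cech(v)$ has a moduli object. Let $M\subset\bH(X,Y)$ be the
space of those maps which carry $S_u$ into $S_v$. Then the restriction map
$M\to\PH(S_u,S_v)$ is an equivalence.
\end{lemma}
\begin{proof}
Apply Proposition \ref{Universal}.2 to $u\times v$. We obtain an equivalence
\[
  e:\bH(X,X\times Y)\to\cG\Bund(X)\,.
\]
It sends $h$ to the sieve $h^{-1}(S_u\times S_v)$ together with the restriction
of $h$.

For any $\psi:S_u\to S_v$, the pair $(S_u,(\mathrm{id},\psi))$ is a bundle.
Indeed its total space is $P\times_YQ$, which is representable and surjects onto
$X$. Let $I\subset\bH(X,X)$ and $I'\subset\PH(S_u,S_u)$ be the components of the
identities. Then $I'\times\PH(S_u,S_v)$ is a union of components of $\cG\Bund(X)$,
and $e$ restricts to a monomorphism
\[
  I\times M\longrightarrow I'\times\PH(S_u,S_v)\,.
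\]
This map is the product of the two restriction maps, and $I$ is nonempty. So
$M\to\PH(S_u,S_v)$ is a monomorphism.

Finally, each bundle $(S_u,(\mathrm{id},\psi))$ is equivalent to some $e(g,f)$.
Then $f$ lies in $M$ and restricts to $\psi$. So the map is also surjective on
components.
\end{proof}

\begin{theorem}\label{Giraud}
The following conditions are equivalent.
\begin{enumerate}
\item Every groupoid object has a moduli object.
\item Every groupoid object is effective.
\item Every groupoid object has a colimit.
\end{enumerate}
If they hold, then $\bB G$ is the colimit $*/\!/G$, and Definition \ref{Bundle}
for a group $G$ agrees with \cite[Definition 3.4]{NSS}.
\end{theorem}
\begin{proof}
Assume 1. Lemma \ref{Extension} with $v=\mathrm{id}_Y$ shows that every
surjection is an effective epimorphism. By Proposition \ref{Universal}.1, every
groupoid is the \v{C}ech nerve of a surjection. This gives 2 and identifies
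$\bB\cG$ with the colimit. Clearly 2 implies 3, and 3 implies 1 by Theorem
\ref{Classification}.

Under these conditions, an augmentation of an action groupoid is a colimit cocone
precisely if it is the \v{C}ech nerve of a surjection. This is the asserted
agreement of definitions.
\end{proof}

Thus Theorem \ref{Classification} contains \cite[Theorem 3.17]{NSS}. For truncated
objects no further hypothesis is needed.

\begin{corollary}\label{Bounded}
In the full subcategory of truncated objects of $\bH$, every groupoid is
effective and its colimit is stable under pullback. The classification theorem
holds there as stated in \cite{NSS}.
\end{corollary}
\begin{proof}
A groupoid in this subcategory is $n$-truncated for some $n$, so it has a moduli
object. The diagonal of $\bB\cG$ pulls back to $\delta$ along a surjection, so
$\bB\cG$ is truncated. Lemma \ref{Extension} with $v=\mathrm{id}_Y$ and $Y$
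truncated shows that surjections are effective epimorphisms in the subcategory.
They are stable under pullback. Now argue as for Theorem \ref{Giraud}.
\end{proof}

\begin{remark}
The realizability $\infty$-toposes of \cite{Maruyama2} consist of truncated
objects and are exact by construction; see also \cite{AAB}. Corollary
\ref{Bounded} shows that for such $\infty$-categories exactness already follows
from the existence of universes and images.
\end{remark}

\begin{corollary}\label{Pointed}
If every group has a moduli object, then every surjection $u:*\to B$ is an
effective epimorphism.
\end{corollary}
\begin{proof}
Fix $Y\in\bH$. Both $\bH(B,Y)$ and $\PH(S_u,Y)$ map to $\bH(*,Y)$ by evaluation
at the base point. For $y:*\to Y$, let $v:*\to Y'$ be the surjection onto its
image. Then $\Cech(u)\times\Cech(v)$ is a group. Since $u$ is a surjection, a map
$B\to Y$ sending the base point to $y$ factors through $Y'$. So the preimages of
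the component of $y$ are the two spaces compared in Lemma \ref{Extension}.
\end{proof}

\section{Classification and the natural numbers}

We turn to the converse of Theorem \ref{Classification} and to examples.
Throughout this section $\bH$ is full. We write $\pt$ for base points and
$Z\star Z'$ for the join, which is the pushout of $Z\leftarrow Z\times Z'\to Z'$.

\subsection{Cup products on the infinite torus}\label{Cup}

Let $B$ be the image of the base point $*\to(S^1)^{\bN}$. The base point of $S^1$
is a surjection. Hence $\bN\simeq *\sqcup\bN$ induces a pointed equivalence
$B\simeq S^1\times B$, and we write elements of $B$ as pairs $(z,b)$ accordingly.

For $b:B$ define a sequence of types by recursion on $n:\bN$:
\[
  J_0(b):=\emptyset\,,\qquad J_{n+1}(b):=J_n(b)\star(b=\pt)\,.
\]
Its structure maps are the inclusions $J_n(b)\to J_{n+1}(b)$. For a pointed type
$Y$ we use the recursion $\Omega^{n+1}Y=\Omega^n(\Omega Y)$.

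\begin{lemma}\label{CupProducts}
For $n:\bN$ and $Y$ a pointed type in a closed universe, there are maps
\[
  \iota_n:\Omega^nY\to Y^B
  \qquad\text{and}\qquad
  J_n(b)\to\big(\iota_n(a)(b)=\pt\big)
\]
for all $a:\Omega^nY$ and $b:B$. If $Y=\Omega Y'$, then $\iota_n$ has a retraction
$\rho_n$ which sends the constant map at $\pt$ to $\pt$.
\end{lemma}
\begin{proof}
We use internal induction on $n$, for all $Y$ at once. For $\ell:\Omega Y$ let
$\langle\ell,-\rangle:S^1\to Y$ be the corresponding pointed map. Put
\[
  \iota^Y_0(a)(b):=a\,,\qquad
  \iota^Y_{n+1}(a)(z,b):=\big\langle\iota^{\Omega Y}_n(a)(b),z\big\rangle\,.
\]
The pairing $\langle-,-\rangle$ is null on the wedge $\Omega Y\vee S^1$. So it
induces maps
\[
  (\ell=\pt)\star(z=\pt)\to(\langle\ell,z\rangle=\pt)\,.
\]
For $n=0$ there is nothing more to construct, since $J_0$ is empty. For the
inductive step put $\ell=\iota^{\Omega Y}_n(a)(b)$. The projections of
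$S^1\times B$ and the inductive hypothesis give
\[
  J_{n+1}(z,b)\to J_n(b)\star(z=\pt)\to(\ell=\pt)\star(z=\pt)
  \to(\langle\ell,z\rangle=\pt)\,.
\]

Now let $Y=\Omega Y'$. The operation $f\mapsto f\cdot f(\pt)^{-1}$ retracts free
maps $S^1\to Y$ onto pointed maps. This gives $r:Y^{S^1}\to\Omega Y$ with
$r\langle\ell,-\rangle=\ell$. In particular $r$ sends the constant map at $\pt$
to $\pt$. Put
\[
  \rho^Y_0(f):=f(\pt)\,,\qquad
  \rho^Y_{n+1}(f):=\rho^{\Omega Y}_n\big(b\mapsto r(f(-,b))\big)\,.
\]
Both assertions about $\rho_n$ follow by induction.
\end{proof}

\begin{remark}
The map $\iota_n$ is multiplication by the first $n$ coordinate classes of the
torus. Its vanishing on $J_n$ is an internal form of the classical cup-length
bound for Lusternik--Schnirelmann category, in the version with fiberwise joins
due to Schwarz \cite{Schwarz}.
\end{remark}

\subsection{Standardness}\label{Standard}

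We now play the internal sequence $J_n$ against its external counterpart.

\begin{proposition}\label{Gluing}
Suppose that $*\to B$ is an effective epimorphism. Let $(Y_n)_{n:\bN}$ be a family
of pointed objects, and put $A_n:=\Omega^n(\Omega Y_n)$.
\begin{enumerate}
\item For every sequence of points $a_m:*\to A_m$, $m\in\omega$, there is a
section $a$ of $A$ over $\bN$ with $a(m)\simeq a_m$ for all $m\in\omega$.
\item If $Y_m\simeq *$ for all $m\in\omega$, then every section of $A$ over $\bN$
is homotopic to the base section.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S\subset B$ be the sieve generated by the base point. By hypothesis and (P2),
an object over $B$ has the same space of sections over $B$ as over $S$. Applying
this to dependent products along $\bN$, the same holds for
$S\times\bN\subset B\times\bN$.

For $k\in\omega$ put $P_k:=\sum_{b:B}J_k(b)$. This is the $k$-fold fiberwise join
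of $*\to B$, formed in $\bH$. Let $\widehat P_k$ be the same join formed in $\PH$.
The universal property of pushouts gives maps $\widehat P_k\to P_k$ over $B$,
compatible with the inclusions. Moreover $\varinjlim_k\widehat P_k\simeq S$,
because an infinite join power of a nonempty space is contractible. We conclude:
\begin{quote}
$(*)$ Sections $s_k$ over $P_k\times\bN$, together with homotopies
$s_{k+1}|_{P_k\times\bN}\simeq s_k$ for $k\in\omega$, determine a section over
$B\times\bN$.
\end{quote}
We construct such sequences using the finite coproduct decompositions
\[
  \bN\simeq\{0\}\sqcup\dots\sqcup\{k-1\}\sqcup\bN_{\geq k}\,.
\]

1. Consider the family $\Omega Y_n$ over $B\times\bN$. Let $s_k$ be
$\iota_m(a_m)$ on $P_k\times\{m\}$ for $m<k$, and the base section on
$P_k\times\bN_{\geq k}$. The restriction of $s_{k+1}$ differs from $s_k$ only on
$P_k\times\{k\}$. There it is $\iota_k(a_k)|_{P_k}$, which is null by Lemma
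\ref{CupProducts}. We use this null-homotopy on that summand and constant
homotopies on the others. Then $(*)$ gives $f_n:B\to\Omega Y_n$ for $n:\bN$.

Over a numeral $m$, the tail $(s_k)_{k>m}$ with its homotopies is the restriction
of $\iota_m(a_m)$. Hence $f_m\simeq\iota_m(a_m)$ on $S$, and therefore on $B$. The
section $a(n):=\rho_n(f_n)$ has the required values.

2. Given a section $a$, consider the family
\[
  Z(b,n):=\big(\iota_n(a(n))(b)=\pt\big)\,.
\]
It is contractible over each numeral. Let $s_k$ be the unique section on
$P_k\times\{m\}$ for $m<k$. On $P_k\times\bN_{\geq k}$ let it be the composite
\[
  J_k(b)\to J_n(b)\to Z(b,n)
\]
of the structure map of the sequence $J$ with the map of Lemma \ref{CupProducts}.
On $\bN_{\geq k+1}$ the sections $s_k$ and $s_{k+1}$ are compatible because
structure maps compose. On the numerals $m\leq k$ they are compatible by
contractibility.

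By $(*)$, the map $\iota_n(a(n))$ is null for all $n:\bN$. Applying $\rho_n$ gives
$a(n)=\pt$.
\end{proof}

\begin{corollary}\label{Sets}
If $*\to B$ is an effective epimorphism, then $\bN$ is standard in
$\tau_{\leq0}\bH$.
\end{corollary}
\begin{proof}
Let $W\subset\bN$ be a subobject containing all numerals. For $n:\bN$, let $C_n$ be
the quotient of $\mathbb{Z}$ by the subgroup
\[
  \{x\mid x=0\ \text{or}\ n\in W\}\,.
\]
Then $C_m=0$ for every numeral $m$, and $1=0$ holds in $C_n$ precisely if $n\in W$.
Apply Proposition \ref{Gluing}.2 to $Y_n=K(C_n,n+1)$ and the section $1$. It
follows that $W=\bN$. In particular, two maps from $\bN$ to a $0$-truncated object
are equal if they agree on the numerals.

Now let $X$ be $0$-truncated, with points $x_m$ for $m\in\omega$. The map
$X\to\mathbb{Z}[X]$ to the free abelian group is a monomorphism. This holds
constructively \cite[Section II.4]{MRR}, and hence in $\tau_{\leq0}\bH$. Apply
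Proposition \ref{Gluing}.1 to $Y_n=K(\mathbb{Z}[X],n+1)$. We obtain a map
$\bN\to\mathbb{Z}[X]$ with values $x_m$. The preimage of $X$ contains all
numerals, so the map factors through $X$.
\end{proof}

\begin{remark}
Encoding a proposition by a quotient goes back to Diaconescu \cite{Diaconescu}.
Eilenberg--Mac Lane objects of such quotient groups are used in \cite{Maruyama2}.

Note that Corollary \ref{Sets} involves only the group $\Omega B$. Its hypothesis
says that $B\simeq */\!/\Omega B$, which is part of the theory as formulated in
\cite{NSS}. So the obstruction is not an artifact of Definition \ref{Bundle}.
\end{remark}

Let $\bT$ be a Grothendieck $\infty$-topos and $\Phi$ a filter of subobjects of
its terminal object. The \emph{filter quotient} is
$\bT_\Phi=\varinjlim_{u\in\Phi}\bT_{/u}$. Its mapping spaces are
$\varinjlim_u\bT(u\times X,Y)$. It is a full elementary $\infty$-topos, and
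$\bT\to\bT_\Phi$ preserves the elementary structure, including $\bN$
\cite{Rasekh2}.

\begin{theorem}\label{Converse}
For a full elementary $\infty$-topos $\bH$, consider the conditions
\begin{enumerate}
\item[(a)] $\bN$ is standard in $\bH$;
\item[(b)] every groupoid object is effective;
\item[(c)] every group has a moduli object;
\item[(d)] $\bN$ is standard in $\tau_{\leq0}\bH$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $\bN$ is projective, all
four conditions are equivalent. If $\bH=\bT_\Phi$, each of them is equivalent to
$\Phi$ being closed under countable meets.
\end{theorem}
\begin{proof}
The first two implications follow from Theorems \ref{Classification} and
\ref{Giraud}. The third follows from Corollaries \ref{Pointed} and \ref{Sets}.

Assume (d), and let $\bN$ be projective. For $Z\to\bN$ consider the restriction
map on spaces of sections
\[
  R_Z:\Gamma(\bN,Z)\to\prod_{m\in\omega}\bH(*,Z_m)\,.
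\]
Let points $z_m$ of $Z_m$ be given. By (d), their classes extend to a section of
$\tau_{\leq0}Z\to\bN$. By projectivity, this lifts to a section $s$ of $Z$. The
object of paths from $s(m)$ to $z_m$ surjects onto $*$. It therefore has a point,
because $*$ is a retract of $\bN$ and so is projective. Thus $R_Z$ is surjective on
components.

The map induced by $R_Z$ on the space of paths between two sections is again of
the form $R_{Z'}$. Iterating, we see that $R_Z$ is bijective on components and on
all homotopy groups. The case $Z=Y\times\bN$ is (a).

Now let $\bH=\bT_\Phi$. Assume (d), and take $u_m\in\Phi$ for $m\in\omega$. The
subobject $\coprod_mu_m\subset\bN$, formed in $\bT$, contains every numeral in
$\bT_\Phi$. By (d) it is all of $\bN$ there. Hence it contains $u\times\bN$ for
some $u\in\Phi$. This says that $u\subset u_m$ for all $m$, so the meet of the
$u_m$ is in $\Phi$.

Conversely, let $\Phi$ be closed under countable meets. Then colimits over $\Phi$
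commute with countable products of spaces. So
\[
  \bT_\Phi(\bN,Y)\simeq\varinjlim_u\prod_\omega\bT(u,Y)
  \simeq\prod_\omega\bT_\Phi(*,Y)\,,
\]
which is (a).
\end{proof}

\begin{corollary}
If $\bH$ is full and the set of maps $\bN\to\bN$ is countable with more than one
element, then some group in $\bH$ has no moduli object. This applies whenever
$\tau_{\leq0}\bH$ is Hyland's effective topos.
\end{corollary}
\begin{proof}
The hypothesis implies that the numerals $0$ and $1$ are distinct. So (d) would
give uncountably many maps $\bN\to\bN$. In the effective topos these maps are the
computable functions.
\end{proof}

\subsection{Groups without delooping}

A group might conceivably be a loop object without having a moduli object. We show
that in filter quotients of powers of $\Spc$ even this weaker property fails as
soon as (a) does. Two classical facts are needed. For an odd prime $p$, the group
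$\pi_j(S^5_{(p)})$ vanishes for $5<j<2p+2$ \cite{Serre}. The second fact is the
following.

\begin{lemma}\label{Steenrod}
If $p>3$ is a prime with $p\equiv2\bmod 3$, then $S^5_{(p)}$ is not a loop space.
\end{lemma}
\begin{proof}
Suppose that $S^5_{(p)}\simeq\Omega X$ with $X$ connected. The Serre spectral
sequence gives $H^*(X;\mathbb{F}_p)=\mathbb{F}_p[x]$ with $x$ of degree $6$. The
class $\mathcal{P}^1x$ has degree $2p+4$, which is not divisible by $6$, so it
vanishes. But the Adem relations give
$(\mathcal{P}^1)^3x=6\,\mathcal{P}^3x=6x^p\neq0$.
\end{proof}

\begin{theorem}\label{NoDelooping}
Let $\Phi$ be a filter on a set $I$ which is not closed under countable
intersections. Then $\bH=(\Spc^I)_\Phi$ contains a grouplike $E_\infty$-monoid $G$
whose underlying object is not equivalent to $\Omega X$ for any pointed object $X$.
\end{theorem}
\begin{proof}
Choose $I=I_0\supset I_1\supset\cdots$ in $\Phi$ whose intersection $I_\infty$ is
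not in $\Phi$. For $i\in I_m\setminus I_{m+1}$ choose a prime $p_i>m+3$ with
$p_i\equiv2\bmod3$, and put
\[
  G_i:=S^5_{(p_i)}\,,\qquad K_i:=\tau_{\leq5}G_i=K(\mathbb{Z}_{(p_i)},5)\,.
\]
For $i\in I_\infty$ put $G_i=K_i=*$. These families define objects $G$ and $K$ of
$\bH$.

Suppose that $G\simeq\Omega X$. Then $G_i\simeq\Omega X_i$ for all $i$ in some
member of $\Phi$. This member is not contained in $I_\infty$, which contradicts
Lemma \ref{Steenrod}.

It remains to give $G$ its group structure. Indexwise $5$-truncation is an
endofunctor of $\bH$. It preserves finite products and sends $G$ to $K$. We claim
that it is fully faithful on the objects $G^a$ for $a\in\omega$. It suffices to
treat maps $G^a\to G$.

Let $i\notin I_\infty$. By the universal properties of localization and
truncation, the map $\Map(G_i^a,G_i)\to\Map(K_i^a,K_i)$ is identified with
\[
  \Map\big((S^5)^a,G_i\big)\to\Map\big((S^5)^a,K_i\big)\,.
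\]
The fiber of $G_i\to K_i$ is $(2p_i+1)$-connected, and $(S^5)^a$ has dimension
$5a$. So the fibers of the displayed map are $(2p_i+1-5a)$-connected. For
$i\in I_\infty$ they are contractible.

Thus for every $r\in\omega$ there is an $m$ such that these fibers are
$r$-connected for all $i\in I_m$. A fiber of $\bH(G^a,G)\to\bH(K^a,K)$ is a
filtered colimit, over members of $\Phi$, of products of such fibers. It is
therefore $r$-connected for all $r$, and so contractible. This proves the claim.

We have obtained an equivalence between the full subcategories of $\bH$ on the
powers of $G$ and on the powers of $K$. It preserves finite products. The object
$K$ is a grouplike $E_\infty$-monoid, since each $K_i$ is. This structure is a
diagram of powers of $K$, subject to conditions on finite products. So it
transfers to $G$.
\end{proof}

\begin{remark}
The proof also works with the $6p_i$-truncation of $S^5_{(p_i)}$. The connectivity
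estimate is unchanged, and Lemma \ref{Steenrod} uses cohomology only up to degree
$6p$. The resulting group is truncated at an \emph{internal} natural number. So in
Theorem \ref{Classification}.1 it is essential that $n$ is an ordinary integer.
\end{remark}

\begin{remark}
Behind the example lies the theorem of Adams and Stasheff that odd spheres are
$A_{p-1}$-spaces at the prime $p$ \cite{Adams,Stasheff}. The idea that an
ultraproduct over the primes makes homotopy theory algebraic is due to Barthel,
Schlank and Stapleton \cite{BSS}.
\end{remark}

\subsection{Separating examples}\label{Separation}

We finish by showing that the equivalences in Theorem \ref{Converse} need some
hypothesis.

Let $A$ be a pointed object of a Grothendieck $\infty$-topos $\bT$. Put
\[
  \bT[A]:=\varinjlim_{i\in\omega}\bT_{/A^i}\,,
\]
the colimit of the pullback functors along the projections $A^{i+1}\to A^i$. These
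functors preserve the elementary structure. So $\bT[A]$ is a full elementary
$\infty$-topos, by closure under filtered colimits \cite{Rasekh1}. For
$m\in\omega$, the last projection $A^{m+1}\to A$ defines a point $a_m:*\to A$ in
$\bT[A]$.

\begin{lemma}\label{Generic}
If $A$ is not terminal in $\bT$, then no map $\bN\to A$ in $\bT[A]$ takes the value
$a_m$ at every numeral $m$.
\end{lemma}
\begin{proof}
Such a map is defined at some stage $i$. Then for some $j>i$, the $(i+1)$st
projection $A^j\to A$ factors up to homotopy through the first $i$ coordinates.
Restricting to the $(i+1)$st axis shows that $\mathrm{id}_A$ factors through $*$.
\end{proof}

\begin{proposition}
Let $A$ be a pointed acyclic space which is not contractible. Then $\bH=\Spc[A]$
satisfies (b) but not (a).
\end{proposition}
\begin{proof}
Condition (a) fails by Lemma \ref{Generic}. By Theorem \ref{Giraud} it remains to
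show that every groupoid $\cG$ has a colimit.

Since $\Sigma A\simeq *$, each projection $A^{i+1}\to A^i$ has invertible
codiagonal. It is thus an epimorphism of spaces, as is any acyclic map
\cite{Raptis}. Write $\bH_i=\mathrm{Fun}(A^i,\Spc)$ for the $i$th stage. Then the
functors $\bH_i\to\bH_{i+1}$, and hence $\bH_i\to\bH$, are monomorphisms of
$\infty$-categories. So $\bH_i$ is a subcategory of $\bH$, whose mapping spaces are
unions of components of those of $\bH$. A diagram lies in $\bH_i$ as soon as all its
objects and arrows do. The inclusion preserves finite limits.

Choose $i$ such that $\bH_i$ contains $\cG_0,\cG_1,\cG_2$ and the finitely many
simplicial operators between them. By the Segal condition, $\bH_i$ contains each
$\cG_n$ together with its spine edges $\cG_n\to\cG_1$, and hence its vertices.
Moreover, for $n\geq1$ a map into $\cG_n$ from an object of $\bH_i$ lies in $\bH_i$
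if its spine edges do.

So all of $\cG$ lies in $\bH_i$ once every edge map $(a,b):\cG_n\to\cG_1$ does, for
$0\leq a\leq b\leq n$. For $b=a$ this is a degenerate vertex, and for $b=a+1$ it is
a spine edge. Otherwise it is the composite of $d_1$ with the map to $\cG_2$ whose
spine edges are $(a,b-1)$ and $(b-1,b)$. We conclude by induction on $b-a$.

Let $Q$ be the colimit of $\cG$ in $\bH_i$. It remains a colimit in $\bH_j$ for all
$j\geq i$. For $Y\in\bH$, the space $\bH(Q,Y)$ is the increasing union of the spaces
$\bH_j(Q,Y)$. The space of cocones $\cG\to Y$ is likewise the increasing union of
the spaces of cocones in $\bH_j$. Indeed, every leg of a cocone is a vertex map
followed by the leg $\cG_0\to Y$. Hence $Q$ is a colimit in $\bH$.
\end{proof}

\begin{proposition}
Let $\bT$ be the $\infty$-topos of parametrized spectra \cite{Hoyois}, and let $A$
be the spectrum $H\mathbb{Z}$ over the point. Then $\bT[A]$ satisfies (d) but not
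(c).
\end{proposition}
\begin{proof}
The object $A$ is $\infty$-connected. So pullback along $A^i\to *$ is an equivalence
on $0$-truncated objects \cite[Lemma 7.2.1.13]{Lurie}. Thus
$\tau_{\leq0}\bT[A]\simeq\tau_{\leq0}\bT$ is a Grothendieck topos, and (d) holds.

The spectra $\Sigma^{n+1}H\mathbb{Z}$ over the point form a pointed family $Y_n$
over $\bN$ in $\bT$, and $\Omega^{n+1}Y_n$ is the constant family $A$. By Lemma
\ref{Generic}, the conclusion of Proposition \ref{Gluing}.1 fails for this family
in $\bT[A]$. By Corollary \ref{Pointed}, so does (c).
\end{proof}

\end{document}
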